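\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yh}{\hat y}
\newcommand{\op}{\mathrm{op}}

\title{Theta Bases and the Quivers of Brane Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A brane tiling determines a quiver, and hence a cluster algebra in which the partition functions of graphs such as Aztec diamonds and Aztec castles are cluster variables. These quivers have no reddening sequence, so the standard criteria for the Fock--Goncharov duality conjecture do not apply to them. We find and prove the correct form of this duality for every consistent brane tiling whose toric singularity is isolated and is neither an orbifold nor the conifold. This class contains the dP3 quiver. We show that the theta function $\vartheta_g$ is a Laurent polynomial exactly when $g=0$ or the entries of $g$ have positive sum, and that these theta functions form a basis of the upper cluster algebra with principal coefficients. Their degrees are computed by pyramid partitions. As a consequence, none of these upper cluster algebras is finitely generated.
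\end{abstract}

\tableofcontents

\section{Introduction}

Fomin and Zelevinsky introduced cluster algebras \cite{FZ1} with canonical bases in mind, and Fock and Goncharov \cite{FG} conjectured that upper cluster algebras have canonical bases indexed by lattice points. Gross, Hacking, Keel and Kontsevich \cite{GHKK} constructed a candidate, with one theta function for each lattice point. A theta function may be an infinite series, so two questions remain for any given quiver. Which theta functions are Laurent polynomials, and do these span the upper cluster algebra? If the quiver has a reddening sequence, then all of them are Laurent polynomials and they span \cite{GHKK,GS,Qin}. Much less is known otherwise. The main examples that are understood come from once-punctured surfaces \cite{Zho,MQ}.

Brane tilings provide a large and much studied family of quivers outside the reach of these results. They describe D3-branes at toric Calabi--Yau singularities, and they underlie the integrable systems of Goncharov and Kenyon \cite{GK}. Leoni, Musiker, Neel and Turner \cite{LMNT} identified a two-parameter family of cluster variables of the dP3 quiver with the partition functions of Aztec castles. Later work treated further mutation sequences \cite{LM}, principal coefficients \cite{CMN,CM}, and limit shapes \cite{BBG}. Those results concern individual cluster variables. Problem 5.4 of \cite{LMNT} asks how their products expand, which raises the question of what basis the ambient algebra has. This paper determines that algebra, together with its canonical basis.

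\subsection{Quivers and Brane Tilings}

Let $Q$ be a quiver with vertex set $Q_0$ and no loops or $2$-cycles. Let $B=(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. We use principal coefficients $y_i$ and the notation of \cite{FZ4}. Thus $\yh_j=y_j\prod_i x_i^{b_{ij}}$, and mutation at $k$ is given by
\begin{equation}\label{eq:mut}
x_kx_k'=M_k(1+\yh_k),\qquad \yh_k'=\yh_k^{-1},\qquad
\yh_j'=\yh_j\,\yh_k^{[b_{kj}]_+}(1+\yh_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
Here $[z]_+=\max(z,0)$, and $M_k$ is a monomial in $y$ and the $x_j$ with $j\neq k$. The \textbf{upper cluster algebra} $U$ consists of the functions which are Laurent polynomials over $\Z[y^{\pm1}]$ in every cluster.

A \textbf{brane tiling} is a bipartite graph on a torus whose faces are disks. We assume that all of its vertices have degree at least three. The dual graph is a quiver $Q$, and the signed sum of the cycles around the vertices of the tiling is a potential $W$. The tiling is \textbf{consistent} if, in the universal cover, no zig-zag path is closed or crosses itself, and no two cross twice in the same direction. The homology classes of the zig-zag paths are then the primitive edge vectors of a convex lattice polygon $N$.

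\begin{definition}
A consistent brane tiling is \textbf{admissible} if $N$ has an interior lattice point, has at least four vertices, and has no boundary lattice points other than its vertices.
\end{definition}

The last condition says that the toric singularity is isolated. The first two then exclude only the conifold and the orbifolds of $\mathbb{C}^3$. The tilings for dP3, for the two-periodic Aztec diamond, and for the Somos-4 and Somos-5 recurrences are all admissible. Admissible tilings occur with arbitrarily many sides and interior points. Their quivers have no loops or $2$-cycles (Lemma \ref{lem:two}). Reversing the colors gives another admissible tiling, with quiver $Q^{\op}$.

Put $\delta=(1,\dots,1)$. Arrows alternate in direction around each face, so $B\delta=0$. Hence $U$ is graded by total degree in the $x_i$. We write
\[
r(g)=\sum_i g_i\quad (g\in\Z^{Q_0}),\qquad q=\prod_i y_i=\prod_i\yh_i .
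\]

\subsection{Toric Mutation Sequences}

Let $V$ be the set of vertices of $N$, and let $\Aff\subset\Z^V$ consist of the restrictions of integer affine functions. We write $\one_J$ for the indicator vector of $J\subset V$. A \textbf{toric mutation} is a mutation at a quadrilateral face. We use the following standard facts about an admissible tiling.

\begin{itemize}
\item[(B1)] \cite{Bro,Boc,IU} Each $p\in V$ determines a perfect matching. A path in $Q$ has a vector $a\in\Z^V_{\ge0}$ which counts its crossings with these matchings. Each arrow has a nonzero vector, and each cycle of $W$ has vector $\one_V$. There are \textbf{labels} $m(i)\in\Z^V/\Aff$ such that the paths from $i$ to $j$, modulo the relations $\partial W=0$, correspond bijectively to the vectors $a\ge0$ in the class $m(j)-m(i)$.
\item[(B2)] \cite{Bro,EF} In the universal cover the labels lift to $\Z^V/\Z\one_V$, and deck transformations add the elements of $\Aff$. For a side $pp'$ of $N$, the difference $m_{p'}-m_p$ records between which two lifts of the corresponding zig-zag path a face lies.
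\item[(B3)] \cite{GK,Vit,FM,GI} A toric mutation is realized by urban renewal. It yields an admissible tiling with the same polygon, mutates the quiver with potential, and keeps the labels of the other faces. For each $z\in\Z^V$, some sequence of toric mutations returns the tiling to itself and adds $z$ to all labels.
\end{itemize}

\subsection{Preliminary Definitions and Pyramid Partitions}

For $g\in\Z^{Q_0}$, the \textbf{theta function} of \cite{GHKK} has the form
\[
\vartheta_g=x^gF_g(\yh),
\]
where $F_g$ is a power series with nonnegative integer coefficients and constant term $1$. We write $F_g^{\op}$ for the same series attached to $Q^{\op}$. The properties that we need are listed in Section \ref{sec:exp}.

Fix $i\in Q_0$. An \textbf{atom} of color $j$ is a pair $(j,a)$ with $a\ge0$ in the class $m(j)-m(i)$. By (B1) it is a path from $i$ to $j$ modulo the relations. We order atoms by the coordinatewise order on $a$, which corresponds to extending paths. A \textbf{pyramid partition} $\pi$ is a finite order ideal, and $v(\pi)\in\Z^{Q_0}$ counts its atoms by color. Let $\Pi_i$ be the set of pyramid partitions, and put
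\[
Z_i=\sum_{\pi\in\Pi_i}\yh^{v(\pi)}.
\]
This is the crystal melting partition function of \cite{MR,EF}. We define $\Pi_i^{\op}$ and $Z_i^{\op}$ in the same way from $Q^{\op}$.

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $Q$ be the quiver of an admissible brane tiling.
\begin{enumerate}
\item The theta function $\vartheta_g$ is a Laurent polynomial if and only if $r(g)>0$ or $g=0$.
\item These theta functions form a basis of $U$ over $\Z[y^{\pm1}]$.
\item If $r(g)>0$, then the degree of $F_g$ in $\yh_i$ is $\displaystyle\max_{\pi\in\Pi_i^{\op}}\big(-\langle g,v(\pi)\rangle\big)$.
\end{enumerate}
\end{theorem}

By \cite{GHKK}, this basis contains the cluster monomials produced by all mutation sequences, toric or not, and its structure constants have nonnegative coefficients. For dP3 it is indexed by $0$ and the vectors in $\Z^6$ with positive sum. The Aztec castles lie in degree one, and their pairwise products expand in degree two. We also obtain the following consequences.
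\begin{itemize}
\item The algebra $U$ is not finitely generated. Speyer \cite{Spe} found the first upper cluster algebra with this property, and further examples appear in \cite{GHK}. His quiver comes from a brane tiling whose polygon is a triangle.
\item The only elements of $U$ of degree zero are the coefficients. In particular, the Hamiltonians of \cite{GK}, which exist when $q=1$, do not extend to regular functions for general $q$.
\end{itemize}

The proof combines the valuation theory of Cheung, Magee, Mandel and Muller \cite{CMMM} with a rigidity property of toric mutation sequences. We show that a tropical solution of the exchange relations which stays bounded below along all toric mutation sequences is constant. This property takes the place of a reddening sequence. Section \ref{sec:exp} sets up expansions in theta functions, and Section \ref{sec:lattice} proves the rigidity property. In Section \ref{sec:pyr} we use it to show that theta functions of positive degree are polynomials. In Section \ref{sec:span} we use it again to show that they span. Our method does not cover triangles or non-isolated singularities, and we return to these in Section \ref{sec:further}.

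\section{Expansions in Theta Functions}\label{sec:exp}

In this section we collect the results on theta functions that we use, and describe how an expansion in theta functions changes under mutation.

In any seed, each monomial in the cluster variables and coefficients is uniquely of the form $x^g\yh^v$. A \textbf{series of weight $g_0$} is a sum
\[
f=x^{g_0}\sum_v a_v\yh^v
\]
in which the exponents $v\in\Z^{Q_0}$ are bounded below. The algebra $U$ is spanned by elements which have a single weight in each seed \cite[Section 6]{FZ4}. For $\lambda\in\R^{Q_0}$ put
\[
\val_\lambda(f)=\inf\{\langle\lambda,v\rangle : a_v\ne0\},
\]
which may be $-\infty$. With $g_0$ fixed, write
\[
\Theta_v=y^v\vartheta_{g_0+Bv}=x^{g_0}\yh^vF_{g_0+Bv}(\yh).
\]
Every $F_g$ has constant term $1$, so each series of weight $g_0$ has a unique expansion $f=\sum_v c_v\Theta_v$ with $v$ bounded below. The $c_v$ are integers if the $a_v$ are. We call $v$ an \textbf{index} of $f$ if $c_v\ne0$. Every minimal exponent of $f$ is an index, and every index lies above some exponent of $f$.

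A series is \textbf{$k$-finite} if each monomial in the $\yh_j$ with $j\ne k$ is accompanied by only finitely many powers of $\yh_k$. Such a series can be rewritten in the adjacent seed by \eqref{eq:mut}, and we denote the result by $\mu_k(f)$. We call $f$ \textbf{$k$-regular} if $\mu_k(f)$ is a $k$-finite series of the adjacent seed.

\begin{theorem}[{\cite[Sections 3, 4 and 7]{GHKK}}]\label{thm:ghkk}
The following hold in every seed.
\begin{enumerate}
\item Setting $\yh_j=0$ for all $j\neq k$ in $F_g$ leaves $(1+\yh_k)^{[-g_k]_+}$.
\item Each $\vartheta_g$ is $k$-regular, and $\mu_k(\vartheta_g)$ is a theta function of the adjacent seed times a monomial in $y$.
\item If $F_g$ is a polynomial, then $\vartheta_g\in U$. Also $\vartheta_0=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CMMM}]\label{thm:cmmm}
Let $g,\lambda\in\Z^{Q_0}$.
\begin{enumerate}
\item[(V1)] (Valuative independence.) For a finite sum of polynomial theta functions,
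\[
\val_\lambda\Big(\sum_v c_v\Theta_v\Big)=\min_{c_v\ne0}\val_\lambda(\Theta_v).
\]
\item[(V2)] (Theta reciprocity.) $\val_\lambda(F_g)=\val_g(F^{\op}_\lambda)$ in $\Z\cup\{-\infty\}$.
\item[(V3)] The polynomial theta functions $\vartheta_g$ remain linearly independent when the $y_i$ are specialized to nonzero complex numbers.
\end{enumerate}
\end{theorem}

The \textbf{tropical mutation} of $v\in\R^{Q_0}$ at $k$ replaces $v_k$ by
\begin{equation}\label{eq:trop}
v_k'=-v_k+\min\Big(\sum_j[b_{kj}]_+v_j,\ \sum_j[-b_{kj}]_+v_j\Big)
\end{equation}
and keeps the other entries. The next lemma is a version of the seed independence arguments in \cite[Section 6]{GHKK} and \cite{Qin}. We need it for infinite series as well as for polynomials.

\begin{lemma}\label{lem:index}
Let $f$ be a $k$-regular series of weight $g_0$. Then the expansion of $\mu_k(f)$ is obtained by applying $\mu_k$ to each term in the expansion of $f$. An index $v$ of $f$ becomes an index of $\mu_k(f)$ which differs from the tropical mutation of $v$ by an error bounded in terms of $g_0$ and the seed. If $g_0=0$ there is no error.
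\end{lemma}

\begin{proof}
Divide a series into layers according to $u=(v_j)_{j\ne k}$. The map $\mu_k$ respects this division. A layer of $f$ with $\sum_j u_j$ minimal has the form $x^{g_0}\yh^uP(\yh_k)$, where $P$ is a Laurent polynomial. Since $b_{kk}=0$, all of its monomials contain $x_k$ to the same power $e=(g_0+Bu)_k$. By \eqref{eq:mut}, regularity forces $P$ to be divisible by $(1+\yh_k)^{[-e]_+}$.

By Theorem \ref{thm:ghkk}(1), this layer is therefore a finite combination of the lowest layers of the $\Theta_v$ lying over $u$. Subtract that combination of the $\Theta_v$. The remainder is $k$-regular, so we may repeat. This constructs the expansion of $f$, with finitely many terms over each $u$. By Theorem \ref{thm:ghkk}(2), the same steps construct the expansion of $\mu_k(f)$.

The lowest layer of $\Theta_v$ is $x^{g_0}\yh^v(1+\yh_k)^{[-e]_+}$. By \eqref{eq:mut}, it becomes $(\yh')^{v'}(1+\yh'_k)^{[e]_+}$ times a monomial depending only on $g_0$, where $v'_j=v_j$ for $j\ne k$ and
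\[
v_k'=-v_k+\sum_j[-b_{kj}]_+v_j-\big[-(g_0+Bv)_k\big]_+ .
\]
This agrees with \eqref{eq:trop} when $g_0=0$. In general it differs from \eqref{eq:trop} by at most the absolute value of the $k$th entry of $g_0$.
\end{proof}

\section{The Lattice of Toric Cluster Variables}\label{sec:lattice}

From now on the tiling is admissible. We show that the toric cluster variables form a solution of the octahedron recurrence on the whole lattice $\Z^V/\Aff$, and then prove the rigidity property. We identify a side of $N$ with its pair of endpoints.

\subsection{Consequences of Admissibility}

\begin{lemma}\label{lem:rep}
For each side $S$ of $N$, every class in $\Z^V/\Aff$ has a representative $d\ge0$ which vanishes on $S$.
\end{lemma}

\begin{proof}
The side contains no other lattice points, so an integer affine function can take any two prescribed integer values on $S$. This gives a representative vanishing on $S$. Now add a large multiple of an integer affine function which is zero on $S$ and positive at the other vertices.
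\end{proof}

\begin{lemma}\label{lem:two}
The quiver $Q$ has no loops or $2$-cycles.
\end{lemma}

\begin{proof}
By (B1), the vector of a loop would be a nonconstant affine function with values in $\{0,1\}$ on $V$. This is impossible because $N$ has an interior lattice point.

Suppose that $\alpha\beta$ is a $2$-cycle based at $i$. Its vector $a$ is a nonzero nonnegative affine function, so its zeros lie in some side $S$. The number of vertices of $Q$ is twice the area of $N$, which is at least four. So we may pick a vertex $j$ not on the $2$-cycle. Let $d$ be the representative of $m(j)-m(i)$ given by Lemma \ref{lem:rep}. Then $na\ge d$ for large $n$, so $(\alpha\beta)^n$ is equivalent to a path through $j$.

Hence some relation $\partial W=0$ applies to $(\alpha\beta)^n$. That is, some subpath is a cycle of $W$ with one arrow removed. The arrows of such a cycle are distinct by (B1), and there are at least three of them. The subpath therefore has length two, and the removed arrow is a loop. This is a contradiction.
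\end{proof}

\subsection{The Octahedron Recurrence}

In the rest of this section we set all $y_i=1$. The connection between toric mutations and the octahedron recurrence is due to Eager and Franco \cite{EF}. We need the recurrence for every octahedron, so we include a proof.

\begin{proposition}\label{prop:oct}
Every $m\in\Z^V/\Aff$ is the label of a face in some tiling reached by toric mutations, and the cluster variable $X_m$ at that face depends only on $m$. If $V$ is cut into four nonempty arcs $J_1,J_2,J_3,J_4$ in cyclic order, then
\begin{equation}\label{eq:oct}
X_m\,X_{m+\one_{J_1}+\one_{J_3}}=X_{m+\one_{J_1}}X_{m+\one_{J_3}}+X_{m-\one_{J_2}}X_{m-\one_{J_4}}.
\end{equation}
\end{proposition}

\begin{proof}
Every label occurs by (B3). The other assertions are identities between rational functions, each involving finitely many mutation sequences. We may therefore give the initial variables positive values. Lift the tilings to the plane, choosing lifts of the faces involved whose labels in $\Z^V/\Z\one_V$ are the ones in the identity. The value at each of these faces is computed by finitely many urban renewals at single faces of the plane. Let $D_0$ be a disk containing all of these renewals and faces, and let $D$ be a much larger concentric disk.

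By consistency, the part of the initial tiling inside $D$ is a reduced plabic graph, whose trips are arcs of zig-zag paths. Attach to each face the set of starting points of the trips which have that face on their left. By \cite{Pos,MS}, some point of the totally nonnegative Grassmannian has the given values as its Pl\"ucker coordinates at these sets. The exchange relation for an urban renewal is a three-term Pl\"ucker relation. So after any sequence of renewals, the value at a face is still the Pl\"ucker coordinate of its set.

A trip which misses $D_0$ has all the faces in question on one side. For a trip which meets $D_0$, the side is determined by the label, by (B2). Thus the set attached to a face depends only on its label, and so does its value.

Each lifted zig-zag path stays within a bounded distance of a straight line. Since $D$ is large, the starting points of the trips meeting $D_0$ form one group for each side of $N$, and the groups appear in the cyclic order of the sides. The six labels in \eqref{eq:oct} differ only in their position relative to four trips, one for each of the four sides which separate the arcs $J_i$. Let $s_1,s_2,s_3,s_4$ be the starting points of these trips in cyclic order. The six sets are obtained from a common set by adding two of the $s_i$, and the left side of \eqref{eq:oct} corresponds to the pairs $\{s_1,s_3\}$ and $\{s_2,s_4\}$. So \eqref{eq:oct} is a three-term Pl\"ucker relation.
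\end{proof}

\subsection{The Rigidity Theorem}

\begin{theorem}\label{thm:rigid}
Let $v\in\R^{Q_0}$. Suppose that the entries of $v$ stay nonnegative under the tropical mutations along every toric mutation sequence. Then $v$ is a multiple of $\delta$.
\end{theorem}

\begin{proof}
Substitute $x_i=\varepsilon^{v_i}$, and let $w(m)$ be the order of $X_m$ as $\varepsilon\to0$. The values of $w$ are the entries produced by the tropical mutations. So $w$ is a nonnegative function on $\Z^V$ which is invariant under $\Aff$. We show that it is constant.

Write $\Delta_zw(m)=w(m+z)-w(m)$ and $\Delta_p=\Delta_{\one_p}$. Let $p,p'$ be nonadjacent vertices of $N$. Taking $J_1=\{p\}$ and $J_3=\{p'\}$ in \eqref{eq:oct} gives
\begin{equation}\label{eq:mixed}
\Delta_p\Delta_{p'}w\le0.
\end{equation}

Fix $p$. Choose $u\in\Aff$ which vanishes at the two neighbors of $p$ and has $n=u(p)>0$. By convexity, $u(p')<0$ at every vertex $p'\neq p$ not adjacent to $p$. Hence
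\[
n\one_p\equiv\sum_{p'}|u(p')|\,\one_{p'}\pmod{\Aff},
\]
where the sum is over these vertices. Use this expression for one of the two differences in $\Delta_{n\one_p}\Delta_{n\one_p}w$. We find that this function is a sum of translates of the functions in \eqref{eq:mixed}, and that every such $p'$ occurs.

It follows that $w$ is concave along each progression $m+n\Z\one_p$. A nonnegative concave function on $\Z$ is constant, so $\Delta_{n\one_p}w=0$. All the translates in the sum must then vanish, so equality holds in \eqref{eq:mixed}. Since $p$ was arbitrary, $w$ is periodic in each coordinate, and in particular bounded.

Now let $p,p'$ be adjacent. Because $N$ is not a triangle, any other vertex $p''$ is nonadjacent to at least one of them. So $\Delta_p\Delta_{p'}w$ is invariant under translation by every such $\one_{p''}$. By Lemma \ref{lem:rep}, these vectors and $\Aff$ generate $\Z^V$. Hence $\Delta_p\Delta_{p'}w$ is constant, and the constant is zero because $w$ is bounded.

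We have shown that $\Delta_pw$ is invariant under $\one_{p''}$ for all $p''\ne p$. By the same reasoning it is constant, and hence zero. Thus $w$ is constant, and so is $v_i=w(m(i))$.
\end{proof}

\section{Pyramid Partitions and Polynomiality}\label{sec:pyr}

We first describe how evenly the colors are distributed in a large pyramid partition. We then compare $Z_i$ with a theta function, and deduce that theta functions of positive degree are polynomials. Let $C\subset\R^V$ be the three-dimensional cone of real affine functions which are nonnegative on $N$. All atoms lie within a bounded distance of $C$.

\subsection{Counting Atoms by Color}

\begin{lemma}\label{lem:balance}
For $\pi\in\Pi_i$ and any colors $j,j'$, we have $v_j(\pi)-v_{j'}(\pi)=O(|\pi|^{2/3})$.
\end{lemma}

\begin{proof}
For a side $S$, put $\nu_S(a)=\min_{p\notin S}a_p$. The zeros of a nonzero element of $C$ lie in a single side. So there is $c>0$ such that $\sum_S\nu_S(a)\ge c|a|$ for all but finitely many atoms. For these atoms put
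\[
\omega_S(a)=\frac{\nu_S(a)}{\sum_{S'}\nu_{S'}(a)},
\]
and for the others put $\omega_S(a)=1/|V|$. Then $\sum_S\omega_S=1$.

Let $d_S$ be the representative of $m(j)-m(j')$ given by Lemma \ref{lem:rep}, and let $(j,a)\in\pi$. If $a\ge d_S$, then $(j',a-d_S)$ is an atom below $(j,a)$. It therefore lies in $\pi$, and
\[
\omega_S(a)\le\omega_S(a-d_S)+O\big((1+|a|)^{-1}\big).
\]
If $a\not\ge d_S$, then some coordinate of $a$ outside $S$ is bounded, so $\omega_S(a)=O((1+|a|)^{-1})$. The map $a\mapsto a-d_S$ is injective. Summing over $a$ and $S$ gives
\[
v_j(\pi)\le v_{j'}(\pi)+O\Big(\sum_{a\in\pi}\frac1{1+|a|}\Big).
\]
There are $O(L^3)$ atoms with $|a|\le L$, so the last sum is $O(|\pi|^{2/3})$. Now exchange $j$ and $j'$.
\end{proof}

The next lemma shows that the colors can nevertheless be unbalanced in any direction. The weights $\rho_p$ in its proof are, up to scale, the R-charges of Martelli, Sparks and Yau \cite{MSY}.

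\begin{lemma}\label{lem:tilt}
If $g\ne0$ and $r(g)=0$, then $\inf_{\pi\in\Pi_i}\langle g,v(\pi)\rangle=-\infty$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear function on $\Aff\otimes\R$ which is positive on $C\setminus\{0\}$. Let $\alpha$ and $\alpha_p$ be the integrals of $e^{-\ell}$ over $C$ and over its facet $u(p)=0$, with the measures normalized by the lattice. For fixed $m\in\Z^V$, Euler--Maclaurin summation gives, as $s\to0^+$,
\[
\sum_{u\in\Aff,\ m+u\ge0}e^{-s\ell(u)}=\alpha s^{-3}+s^{-2}\sum_p\alpha_p\big(m_p+\tfrac12\big)+O(s^{-1}).
\]
Replacing $m$ by $m+u_0$ with $u_0\in\Aff$ multiplies the left side by $e^{s\ell(u_0)}$. Hence the positive numbers $\rho_p=\alpha_p/\alpha$ satisfy $\langle\rho,u_0\rangle=\ell(u_0)$. It follows that for every color $j$,
\begin{equation}\label{eq:hilb}
\sum_{\text{atoms }(j,a)}e^{-s\langle\rho,a\rangle}=\alpha s^{-3}+\tfrac12s^{-2}\sum_p\alpha_p+O(s^{-1}).
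\end{equation}
The first two terms do not depend on $j$.

For $\epsilon>0$, let $\pi_L$ be the set of atoms $(j,a)$ with $\langle\rho,a\rangle\le L-\epsilon g_j$. Each step up in the order increases $\langle\rho,a\rangle$ by at least $\min_p\rho_p$. So for small $\epsilon$, every $\pi_L$ is a pyramid partition, and $\pi_L$ is empty for $L<-1$. By \eqref{eq:hilb} and $r(g)=0$,
\begin{align*}
\int_{-1}^\infty se^{-sL}\langle g,v(\pi_L)\rangle\,dL
&=\sum_jg_je^{-s\epsilon g_j}\sum_{(j,a)}e^{-s\langle\rho,a\rangle}\\
&=-\epsilon\alpha s^{-2}\sum_jg_j^2+O(s^{-1}).
\end{align*}
This tends to $-\infty$, while the measure $se^{-sL}\,dL$ on $[-1,\infty)$ has bounded mass. So $\langle g,v(\pi_L)\rangle$ is not bounded below.
\end{proof}

\subsection{Pyramids as Theta Functions}

For a power series $H=\sum_{v\neq0}h_v\yh^v$ with rational coefficients, let $D_H$ be the derivation which kills the $y_i$ and satisfies
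\[
D_H(x^g)=x^g\sum_vh_v\langle g,v\rangle\yh^v.
\]
The automorphisms $\exp D_H$ form a group $\mathbf G$, and we call $H$ the \textbf{Hamiltonian} of $\exp D_H$. The group contains $E_k:x^g\mapsto x^g(1+\yh_k)^{g_k}$. By \eqref{eq:mut} we have $\mu_k=T_kE_k$, where $T_k$ is the monomial substitution $x_k\mapsto M_k/x_k'$. Conjugation by $E_k$ or $T_k$ applies the same substitution to the Hamiltonian.

There are two Donaldson--Thomas transformations in $\mathbf G$. The first, $\Phi^{\mathrm{cl}}$, is the path-ordered product from the positive to the negative chamber of the cluster scattering diagram. The second, $\Phi^W$, is the corresponding product for the Hall algebra of $(Q,W)$, evaluated by Euler characteristics.

\begin{theorem}[\cite{GHKK,KS,Nag,Bri,Mou,MR}]\label{thm:dt}
These transformations have the following properties.
\begin{enumerate}
\item $x_i\,(\Phi^{\mathrm{cl}})^{-1}(x_i^{-1})=F_{-e_i}$ and $x_i\,(\Phi^W)^{-1}(x_i^{-1})=Z_i$, where $e_i$ is a standard basis vector.
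\item Let $\Phi$ be either transformation, and write $\Phi=E_k\Phi_+=\Phi_-E_k$. The Hamiltonians of $\Phi_\pm$ are $k$-finite and contain no pure power of $\yh_k$. If $\Phi'$ is the same transformation after a toric mutation at $k$, then $\Phi'_+=T_k\Phi_-T_k^{-1}$.
\end{enumerate}
\end{theorem}

For $\Phi^{\mathrm{cl}}$, part (2) is the mutation invariance of the scattering diagram \cite[Theorem 1.24]{GHKK}. For $\Phi^W$ it is the mutation formula of \cite{KS,Nag,Mou}, which applies by (B3). The formula for $Z_i$ combines the count of quotients of a projective module \cite{Nag,Bri} with torus localization \cite{MR}.

The following comparison is a numerical form of the statement predicted by the attractor conjecture of \cite{MP}. It is only a tool here, and we derive it from Theorem \ref{thm:rigid}.

\begin{proposition}\label{prop:compare}
There is a power series $\eta(q)$ with constant term $1$ such that $F_{-e_i}=\eta(q)Z_i$ for all $i$.
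\end{proposition}

\begin{proof}
Let $H$ be the Hamiltonian of $\Psi=(\Phi^{\mathrm{cl}})^{-1}\Phi^W$. Define $\Psi'$ and $H'$ in the same way after a toric mutation at $k$. By Theorem \ref{thm:dt}(2), we have $\Psi=(\Phi^{\mathrm{cl}}_+)^{-1}\Phi^W_+$. So $H$ is $k$-finite, and likewise $H'$ is $k$-finite. Moreover,
\[
\mu_k\Psi\mu_k^{-1}=T_k(\Phi^{\mathrm{cl}}_-)^{-1}\Phi^W_-T_k^{-1}=\Psi'.
\]
Hence $H'=\mu_k(H)$, and $H$ is a $k$-regular series of weight $0$.

Let $v$ be an index of $H$. By Lemma \ref{lem:index}, its tropical mutation along any toric mutation sequence is an index of a power series, and is therefore nonnegative. By Theorem \ref{thm:rigid}, $v=n\delta$ for some $n$. Then $\Theta_v=q^n$. So $H$ is a power series in $q$ alone.

It follows that $\Psi$ multiplies each $x^g$ by $\eta(q)^{-r(g)}$, for some power series $\eta$ with constant term $1$. In particular $\Psi$ fixes every $\yh_j$. Now apply $(\Phi^{\mathrm{cl}})^{-1}=\Psi(\Phi^W)^{-1}$ to $x_i^{-1}$ and use Theorem \ref{thm:dt}(1).
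\end{proof}

\subsection{The Polynomiality Theorem}

\begin{theorem}\label{thm:poly}
If $r(g)>0$, then $F_g$ is a polynomial, and its degree in $\yh_i$ is $\max_{\pi\in\Pi_i^{\op}}(-\langle g,v(\pi)\rangle)$.
\end{theorem}

\begin{proof}
By (V2), the degree of $F_g$ in $\yh_i$ is
\[
-\val_{-e_i}(F_g)=-\val_g(F^{\op}_{-e_i}).
\]
Apply Proposition \ref{prop:compare} to $Q^{\op}$. Since $r(g)>0$, both $\eta(q)$ and its inverse have $\val_g$ equal to zero. Hence $\val_g(F^{\op}_{-e_i})=\val_g(Z_i^{\op})$. By Lemma \ref{lem:balance},
\[
\langle g,v(\pi)\rangle=\frac{r(g)}{|Q_0|}\,|\pi|+O(|\pi|^{2/3}).
\]
This tends to $+\infty$ with $|\pi|$, so $\val_g(Z^{\op}_i)$ is finite and is attained.
\end{proof}

\section{Spanning the Upper Cluster Algebra}\label{sec:span}

Every element of $U$ has a formal expansion in theta functions. We now prove that this expansion is finite, first in positive degree and then in the remaining degrees.

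\subsection{Positive Degree}

\begin{proposition}\label{prop:pos}
Let $f\in U$ have weight $g_0$, with $r(g_0)>0$. Then $f$ has finitely many indices.
\end{proposition}

\begin{proof}
Write $f=\sum_v c_v\Theta_v$. Since $r(g_0+Bv)=r(g_0)$, each $\Theta_v$ is a Laurent polynomial by Theorem \ref{thm:poly}.

\medskip
\noindent\emph{Step 1: large indices point in the direction of $\delta$.}
Let $\bar v$ be a limit of $v/|v|$ along a sequence of distinct indices, and fix a toric mutation sequence. The function $f$ is a Laurent polynomial in every seed, so Lemma \ref{lem:index} applies at each step. Tropical mutations are Lipschitz. Hence the tropical mutation of an index $v$ along the sequence is within a bounded distance of an index of $f$ in the final seed.

The indices in the final seed are bounded below. Tropical mutations are also positively homogeneous, so the tropical mutation of $\bar v$ is nonnegative. By Theorem \ref{thm:rigid}, $\bar v$ is a positive multiple of $\delta$. In particular, $|Bv|=o(|v|)$ as $v$ runs through the indices.

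\medskip
\noindent\emph{Step 2: the indices lie near the line $\R\delta$.}
Let $\lambda\in\Z^{Q_0}$ satisfy $r(\lambda)>0$. By Theorem \ref{thm:poly} for $Q^{\op}$, the series $F_\lambda^{\op}$ is a polynomial. So (V2) gives a constant $K_\lambda$ such that $\val_\lambda(F_g)\ge-K_\lambda|g|$ for all $g$. Therefore
\[
\val_\lambda(\Theta_v)\ge\langle\lambda,v\rangle-K_\lambda|g_0+Bv|.
\]
By Step 1, this exceeds any given bound for all but finitely many indices $v$.

Let $v$ be an index. Choose a finite set $\Sigma$ of indices, containing $v$, such that every term outside $\Sigma$ has valuation at least $\val_\lambda(f)$. Subtracting those terms from $f$ shows that $\sum_{u\in\Sigma}c_u\Theta_u$ also has valuation at least $\val_\lambda(f)$. By (V1),
\begin{equation}\label{eq:bound}
\langle\lambda,v\rangle\ge\val_\lambda(\Theta_v)\ge\val_\lambda(f).
\end{equation}
The outer terms of \eqref{eq:bound} are continuous and positively homogeneous in $\lambda$, because $f$ is a Laurent polynomial. So the inequality between them holds whenever $r(\lambda)\ge0$. Taking $\lambda=e_i-e_j$ shows that all differences $v_i-v_j$ are bounded. Thus the indices fall into finitely many classes modulo $\Z\delta$.

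\medskip
\noindent\emph{Step 3: each class contains finitely many indices.}
Since $\Theta_{v+\delta}=q\Theta_v$, we can write
\[
f=\sum_{v\in\Sigma}C_v(q)\,\Theta_v,
\]
where $\Sigma$ is a finite set of representatives of distinct classes and $C_v\in\Z((q))$. By uniqueness of expansions, these $\Theta_v$ are linearly independent over $\Q((q))$. Comparing coefficients gives a finite linear system over $\Q[q^{\pm1}]$ whose unique solution is $(C_v)$. Hence each $C_v$ is a rational function.

Suppose that some $C_v$ has a pole at $\zeta\ne0$, and let $n$ be the largest order of such a pole. Multiply the displayed identity by $(q-\zeta)^n$ and set $q=\zeta$. We get
\[
\sum_{v\in\Sigma}\gamma_v\,y^v\vartheta_{g_0+Bv}=0\quad\text{whenever }\prod_iy_i=\zeta,
\]
where the complex numbers $\gamma_v$ are not all zero. The elements of $\Sigma$ are distinct modulo $\Z\delta$, so the monomials $y^v$ are linearly independent on this hypersurface. At a general point of it, some $\vartheta_g$ therefore has a nonzero total coefficient. This contradicts (V3). So each $C_v$ is a Laurent polynomial in $q$.
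\end{proof}

\subsection{Nonpositive Degree}

\begin{proposition}\label{prop:nonpos}
The degree zero part of $U$ is $\Z[y^{\pm1}]$, and $U$ has no nonzero element of negative degree.
\end{proposition}

\begin{proof}
Suppose that some element of degree zero is not in $\Z[y^{\pm1}]$. Take a suitable weight component and subtract its terms which do not involve $x$. This gives a nonzero element $f=x^{g_0}\varphi(\yh)$ of $U$, with $r(g_0)=0$, all of whose monomials involve $x$.

Choose a generic linear function with positive coefficients, and let $v$ be the exponent of $\varphi$ at which it is smallest. Put $g=g_0+Bv$. Then $g\ne0$ and $r(g)=0$.

Fix $i\in Q_0$. For $n\ge1$, the element $x_if^n$ of $U$ has degree one. The vector $nv$ is a minimal exponent of it, and hence an index. Its expansion is finite by Proposition \ref{prop:pos}. So (V1), with $\lambda=-e_i$, gives
\[
nv_i+\deg_{\yh_i}F_{ng+e_i}\le n\deg_{\yh_i}\varphi .
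\]
By Theorem \ref{thm:poly}, every $\pi\in\Pi^{\op}_i$ then satisfies
\[
-\langle g,v(\pi)\rangle-\tfrac1n\,v_i(\pi)\le\deg_{\yh_i}\varphi-v_i.
\]
Letting $n\to\infty$, we see that $\langle g,v(\pi)\rangle$ is bounded below on $\Pi_i^{\op}$. This contradicts Lemma \ref{lem:tilt} for $Q^{\op}$.

Finally, let $f\in U$ have degree $-n<0$. For $i\ne j$, both $x_i^nf$ and $x_j^nf$ lie in $\Z[y^{\pm1}]$. This forces $f=0$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) is Theorem \ref{thm:poly}. By that theorem and Theorem \ref{thm:ghkk}(3), $\vartheta_g$ is a Laurent polynomial lying in $U$ whenever $r(g)>0$ or $g=0$. These elements are linearly independent by uniqueness of expansions. They span $U$ by Propositions \ref{prop:pos} and \ref{prop:nonpos}. This proves (2).

Now suppose that $\vartheta_g$ is a Laurent polynomial and $r(g)\le0$. Then $\vartheta_g\in U$, so $\vartheta_g\in\Z[y^{\pm1}]$ by Proposition \ref{prop:nonpos}. Since $x^g$ is one of its terms, $g=0$. This completes (1).
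\end{proof}

\begin{corollary}
The algebra $U$ is not Noetherian. In particular, it is not finitely generated over $\Z[y^{\pm1}]$.
\end{corollary}

\begin{proof}
The algebra is nonnegatively graded, with degree zero part $\Z[y^{\pm1}]$. Its degree one part is free of infinite rank over that ring. So the ideal generated by the elements of positive degree is not finitely generated.
\end{proof}

\begin{remark}
A reddening sequence would make every theta function a polynomial. So part (1) of the Main Theorem confirms that these quivers have none. It also shows that the Fock--Goncharov conjecture fails for them in its original form, and becomes true when the lattice is replaced by an open half-space together with the origin.
\end{remark}

\section{Further Questions}\label{sec:further}

We close with some problems that our argument leaves open.

\begin{problem}
Does the Main Theorem hold when $N$ is a triangle with primitive sides and an interior lattice point? Lemmas \ref{lem:balance} and \ref{lem:tilt} remain valid. However, there are no toric mutations, so Theorem \ref{thm:rigid} is unavailable. The first case is the three-vertex quiver of \cite{Spe}.
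\end{problem}

\begin{problem}
What happens when a side of $N$ contains additional lattice points? Lemma \ref{lem:balance} then fails for pyramid partitions which run along a singular line. The quiver may also have $2$-cycles.
\end{problem}

\begin{problem}
Is there a dimer model for every $\vartheta_g$ of degree one, which extends the Aztec castles? A model in degree two, by superpositions of matchings, should describe the structure constants for a product of two castles. This would give a combinatorial answer to \cite[Problem 5.4]{LMNT}.
\end{problem}

\begin{problem}
When $q=1$, new regular functions of degree zero appear, including the Hamiltonians of \cite{GK} and, for trivial coefficients, the factors $A$, $B$, $C$ of \cite{LMNT}. Do the specialized theta functions still span the part of positive degree? How do they restrict to the Jacobians of the spectral curves?
\end{problem}

\end{document}
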